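\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\uA}{\overline d_A}
\newcommand{\lA}{\underline d_A}

\title{Optimal stable compressed sensing for ergodic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Verd\'u found the least rate of noisy linear measurements from which an i.i.d.\ discrete-continuous mixture can be recovered with error proportional to the noise. We determine this threshold for every stationary ergodic process of finite variance. It is a new quantity, the upper Assouad information dimension rate, which can exceed the information dimension even for i.i.d.\ processes. Below it, all linear measurements fail, including adaptive ones. Above it, Gaussian matrices with geometrically decaying column weights admit a polynomial-time decompressor that knows neither the law of the process nor the noise level. Without noise, the same decompressor reaches the information dimension rate, and suitable weights can go below it. In particular, the converse of Gutman and \'Spiewak for standard Gaussian matrices fails for weighted ones. For sparse sources whose continuous part has a bounded density, we also obtain decompressors with Lipschitz constant polynomial in the inverse gap to the threshold, answering a question of Wu and Verd\'u.
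\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable compressed sensing for stochastic processes}

Compressed sensing began with the discovery that a sparse vector can be computed efficiently from few linear measurements, with an error proportional to the measurement noise \cite{CRT,Don}. Its information-theoretic version replaces sparse vectors by a stochastic process and asks for the least number of measurements per sample. For standard Gaussian matrices, Jalali and Poor \cite{JP} constructed a universal decompressor for $\psi^*$-mixing processes at rates above the mean information dimension. Gutman and \'Spiewak \cite{GS} proved the matching noiseless converse when the finite-dimensional marginals have local dimensions almost everywhere. These results concern one family of matrices and a restrictive class of processes. They provide neither an efficient algorithm nor the threshold for an error proportional to the noise. Here we treat all linear measurements and all ergodic processes, and obtain both.

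A \textbf{source} is a real-valued stationary ergodic process $\X=(X_i)$ with $\E X_1^2<\infty$. Write $X^n=(X_1,\dots,X_n)$. We observe
\begin{equation}\label{eq:model}
Y=A_nX^n+\sigma W,\qquad A_n\in\R^{m\times n},\qquad W\sim N(0,I_m),
\end{equation}
where $W$ is independent of $\X$, and $m=m_n$ satisfies $m/n\to R\in(0,\infty)$.

A \textbf{linear scheme of rate $R$} consists of compressors $A_n$ and estimates $\hat X^n$. The $i$-th row of $A_n$ is a Borel function of $Y_1,\dots,Y_{i-1}$ and of a random seed independent of $(\X,W)$. Thus deterministic, random and adaptive matrices are all allowed. The estimate is a Borel function of $Y$ and the seed. To fix the scale of the noise we require $\PP(\|A_n\|_F^2\le 2m)\to1$, where $\|\cdot\|_F$ is the Frobenius norm.

\medskip
\noindent\textbf{Fundamental Problem -- Stable recovery.}
\begin{itemize}
\item[--] For which $R$ is there a constant $\Lambda$ such that, for every $0<\sigma\le1$, some linear scheme of rate $R$ satisfies
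\begin{equation}\label{eq:stable}
\PP\Big(\tfrac1{\sqrt n}\|X^n-\hat X^n\|\le\Lambda\sigma\Big)\longrightarrow1\,?
\end{equation}
\item[--] Can the decompressor be \textbf{universal}, that is, independent of the law of $\X$ and of $\sigma$?
\item[--] Can it run in polynomial time?
\end{itemize}

For an integer $b\ge0$ let $[x]_b=2^{-b}\lfloor2^bx\rfloor$, applied coordinatewise, and let
\[
h(b)=\lim_{n\to\infty}\tfrac1nH([X^n]_b)
\]
be the entropy rate of the quantized source, in bits. The upper information dimension rate of Geiger and Koch \cite{GK} is $\overline d(\X)=\limsup_b h(b)/b$. It measures the entropy per digit among the first $b$ binary digits. We need to consider runs of digits that start at an arbitrary depth.

\begin{defn}\label{def:assouad}
The \textbf{upper and lower Assouad information dimension rates} are
\[
\uA(\X)=\lim_{\ell\to\infty}\sup_{a\ge0}\frac{h(a+\ell)-h(a)}{\ell},\qquad
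\lA(\X)=\lim_{\ell\to\infty}\inf_{a\ge0}\frac{h(a+\ell)-h(a)}{\ell}.
\]
\end{defn}

The names refer to the analogous dimensions of sets \cite{Fra}. The limits exist, and $0\le\lA\le\overline d\le\uA\le1$. The three quantities agree for many familiar sources (Example~\ref{ex:regular}).

Let $G$ be an $m\times n$ matrix with independent $N(0,1)$ entries. The \textbf{standard Gaussian compressor} is $G/\sqrt n$. Given numbers $s_1,\dots,s_K\ge0$, called \textbf{delays}, split $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_K$ whose lengths differ by at most one. The \textbf{weighted Gaussian compressor} is $GD/\sqrt n$, where $D$ is diagonal with entries $2^{-s_j}$ on $I_j$. The \textbf{geometric weights of depth $L\in\N$} correspond to $K=L^2$ and $s_j=(j-1)/L$.

\begin{thm}[Main Theorem -- The threshold for stable recovery]\label{thm:main}
Let $\X$ be a source.
\begin{enumerate}
\item If $R<\uA(\X)$, then for every $\Lambda$ there is $\sigma\in(0,1]$ such that the probability in \eqref{eq:stable} tends to $0$ for every linear scheme of rate $R$.
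\item If $R>\uA(\X)$, then the standard Gaussian compressor and the universal decompressor of Section~\ref{sec:standard} satisfy \eqref{eq:stable} for all $\sigma\in(0,1]$, with $\Lambda=\Lambda(\X,R)$.
\item If $R>\uA(\X)$ and $L\ge L_0(\X,R)$, then the geometric weights of depth $L$ and the universal decompressor of Section~\ref{sec:efficient} satisfy \eqref{eq:stable} for all $\sigma\in(0,1]$, with $\Lambda=\Lambda(\X,R,L)$. This decompressor uses $O(n^2\log n)$ operations.\footnote{We count real arithmetic operations, comparisons, and evaluations of square roots, sines and cosines.}
\end{enumerate}
\end{thm}

So for stable recovery, neither matrix design, adaptivity, knowledge of the source nor unlimited computation lowers the threshold. If we only ask for a small error in the absence of noise, the same algorithm works at lower rates.

\begin{thm}[Almost lossless recovery in polynomial time]\label{thm:noiseless}
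Let $\X$ be a source, let $\sigma=0$, and use the decompressor of Theorem~\ref{thm:main}(3).
\begin{enumerate}
\item If $R>\overline d(\X)$, there is $\beta>0$ such that, for all large $L$, the geometric weights of depth $L$ give $\PP(\|X^n-\hat X^n\|\le2^{-\beta L}\sqrt n)\to1$.
\item If $R>\lA(\X)$, then for every $\delta>0$ there are delays, depending on the source, for which $\PP(\|X^n-\hat X^n\|\le\delta\sqrt n)\to1$. With delays that change slowly with $n$, the error $\|X^n-\hat X^n\|/\sqrt n$ tends to $0$ in probability.
\end{enumerate}
\end{thm}

The two theorems show that the information dimension can misjudge the power of linear measurements in both directions, by the largest possible amount.

\begin{example}\label{ex:digits}
For $S\subset\N$, let $\X_S$ be i.i.d.\ with the law of $\sum_{j\in S}\xi_j2^{-j}$, where the $\xi_j$ are independent fair bits. Then $h(b)=\#(S\cap[1,b])$. Take $S=\N\cap\bigcup_{k\ge1}[k^3,k^3+k]$.

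The source $\X_S$ has $\overline d=0$ and $\uA=1$. Its information dimension is zero, yet no linear scheme of rate below $1$ is stable.

The source $\X_{\N\setminus S}$ has $h(b)/b\to1$ and $\lA=0$. Its $n$-dimensional marginal gives each dyadic cube of side $2^{-b}$ mass $0$ or $2^{-nh(b)}$, and so has local dimension $n$ almost everywhere. By the main theorem of \cite{GS}, almost lossless recovery from standard Gaussian measurements is impossible at every rate below $1$. By Theorem~\ref{thm:noiseless}(2), rescaling the columns makes it possible at every positive rate.
\end{example}

We do not prove a converse to Theorem~\ref{thm:noiseless}(2). The exact noiseless threshold over all matrices is not determined here.

\subsection{Comparison with earlier work}

Wu and Verd\'u \cite{WV12} studied stable recovery for i.i.d.\ sources, measuring the error in mean square. They proved that the information dimension is the threshold for \emph{nonlinear} encoders. For optimal linear encoders and for Gaussian matrices, they obtained the same threshold when the law is a discrete-continuous mixture. Theorem~\ref{thm:main} determines both linear thresholds for every law, and for sources with memory (see Remark~\ref{rem:mse}). They always coincide. By Example~\ref{ex:digits}, they can differ from the nonlinear threshold.

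Following Krzakala et al.\ \cite{KMSSZ}, Donoho, Javanmard and Montanari \cite{DJaM} reached the upper information dimension efficiently, using spatially coupled matrices and approximate message passing (AMP). Their algorithm knows the one-dimensional distribution and does not exploit memory. They prove stability above the upper MMSE dimension. For i.i.d.\ sources this dimension is at least $\uA$, by Lemma~\ref{lem:area}, and it can be larger. For the Cantor distribution it is about $0.64$ \cite{WV11}, while $\uA=\log_32\approx0.63$.

For sources with memory, Rezagah et al.\ \cite{RJEP} attain the rate $\overline d$ by searching a codebook designed for the source. Ma, Zhu and Baron \cite{MZB} proposed AMP with a universal denoiser for ergodic sources, and supported it numerically. Since $\overline d$ is at most the upper mean information dimension \cite{GK}, Theorem~\ref{thm:noiseless}(1) reaches the rate of \cite{JP} with neither mixing nor exhaustive search, at the price of weighting the columns.

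\subsection{The sparse case}

Consider the i.i.d.\ source with law $(1-\gamma)\delta_0+\gamma P_c$, where $P_c$ is absolutely continuous. At rate $\gamma+\delta$, Wu and Verd\'u obtain exact recovery by a Lipschitz decompressor whose constant is independent of $n$, but exponential in $1/\delta$. They ask whether polynomial growth is possible \cite[Section 3]{WV12}. Column weights achieve it.

\begin{thm}\label{thm:lip}
Let $0<\gamma<1$, and let $P_c$ have a bounded density and finite variance. There are $C,\delta_0>0$ such that the following holds for $0<\delta<\delta_0$ and $m=\lfloor(\gamma+\delta)n\rfloor$. There are matrices $A_n\in\R^{m\times n}$ of operator norm at most $1$, and $\delta^{-C}$-Lipschitz maps $F_n:\R^m\to\R^n$, with
\[
\PP\big(F_n(A_nX^n)=X^n\big)\longrightarrow1 .
\]
\end{thm}

\subsection{The method and the structure of the paper}

The converse rests on one observation. Once the first $a$ digits of every sample are known, a linear measurement with noise $2^{-b}$ carries at most $b-a+O(1)$ further bits. Every long run of digits must therefore be paid for separately.

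For the algorithm, let $\cE(t)$ be the least error in denoising the source at noise level $2^{-t}$, divided by the noise variance. Iterative denoising makes progress as long as $\cE(t)<R$, so with equal weights its threshold is the \emph{maximum} of $\cE$. This principle comes from the AMP literature \cite{DMM,BM,DJoM,BMN}. With weights, different parts of the signal are at different noise levels, and $\cE$ is replaced by an average of its translates. By the relation between information and estimation error \cite{GSV}, long \emph{averages} of $\cE$ are the quotients in Definition~\ref{def:assouad}. This is why the algorithm meets the converse. Unequal powers are a known way of helping iterative decoders in multiuser detection \cite{CMT} and in sparse superposition codes \cite{JB,RGV,BK}, and we borrow the idea from there.

Running time polynomial in $n$ alone could also be obtained by exhaustive search on very short blocks. Our algorithm performs no such search, and its analysis is polynomial in all its parameters, which is what Theorem~\ref{thm:lip} requires. For general ergodic sources we claim no rate of convergence in $n$.

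Section~\ref{sec:dim} collects the preliminaries. Sections~\ref{sec:converse}, \ref{sec:standard} and \ref{sec:efficient} prove the three parts of Theorem~\ref{thm:main}, and the last of them also proves Theorem~\ref{thm:noiseless}. Section~\ref{sec:lip} proves Theorem~\ref{thm:lip}. Two auxiliary results are proved in the appendices.

\section{Dimensions and denoising: definitions and notation}\label{sec:dim}

\subsection{General notation and Gaussian estimates}

Logarithms are in base $2$. We write $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm, $B(x,r)$ for a closed ball, and $\mu_n$ for the law of $X^n$. A $\chi_k$ variable is the norm of a standard Gaussian vector in $\R^k$. We use the following standard facts; see \cite{DS} for the first two.
\begin{itemize}
\item[(G1)] If $g$ is standard Gaussian and $f$ is $\lambda$-Lipschitz, then $|f(g)-\E f(g)|\le\lambda r$ with probability at least $1-2e^{-r^2/2}$. In particular, $|\chi_k-\sqrt k|\le1+r$ with this probability.
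\item[(G2)] For $k\le l$, all singular values of an $l\times k$ standard Gaussian matrix are within $\sqrt k+r$ of $\sqrt l$ with probability at least $1-2e^{-r^2/2}$.
\item[(G3)] The triangular factor in the Gram--Schmidt decomposition of that matrix has $N(0,1)$ entries above the diagonal and $\chi_l,\dots,\chi_{l-k+1}$ entries on it (Bartlett's decomposition).
\end{itemize}
A ball of radius $r\sqrt k$ in $\R^k$ has volume at most $(\sqrt{2\pi e}\,r)^k$. Bounding the Gaussian density by its maximum therefore gives
\begin{equation}\label{eq:smallball}
\PP(\chi_k\le r\sqrt k)\le(2r)^k .
\end{equation}

\subsection{Assouad information dimension rates}

Finite variance gives $h(0)<\infty$, and clearly $0\le h(b+1)-h(b)\le1$. The function $\ell\mapsto\sup_a(h(a+\ell)-h(a))$ is subadditive, and the corresponding infimum is superadditive. Hence the limits in Definition~\ref{def:assouad} exist. Set $h(a)=0$ for $a<0$. For every $R'>\uA(\X)$ there is then a constant $C$ with
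\begin{equation}\label{eq:growth}
h(b)-h(a)\le R'(b-a)+C\qquad\text{for all integers }a\le b .
\end{equation}

A \textbf{$b$-cube} is a level set of $x\mapsto[x]_b$ in $\R^n$. It is \textbf{typical} if its $\mu_n$-measure lies between $2^{-n(h(b)+1)}$ and $2^{-n(h(b)-1)}$. Let $\mathcal T_b$ be the union of the typical $b$-cubes. There are at most $2^{n(h(b)+1)}$ of them. The Shannon--McMillan--Breiman theorem for countable partitions of finite entropy \cite{Chu} gives $\mu_n(\mathcal T_b)\to1$. By comparing volumes, a ball of radius $r2^{-b}\sqrt n$ meets at most $(5(r+1))^n$ $b$-cubes. Thus for every $z\in\R^n$,
\begin{equation}\label{eq:ball}
\mu_n\big(\mathcal T_b\cap B(z,r2^{-b}\sqrt n)\big)\le(10(r+1))^n\,2^{-nh(b)} .
\end{equation}

\subsection{Relations between entropy and denoising}

Extend $\X$ to a two-sided process, and let $\mathbf Z$ be an independent sequence of i.i.d.\ $N(0,1)$ variables. For $t\in\R$ put
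\[
\cE(t)=4^t\,\E\big(X_0-\E[X_0\mid\X+2^{-t}\mathbf Z]\big)^2,\qquad
\cI(t)=\int_{-\infty}^t\cE(u)\,du .
\]

\begin{lem}\label{lem:area}
We have $0\le\cE(t)\le\min(1,4^t\E X_0^2)$ and $\sup_{b\in\N}|\cI(b)-h(b)|<\infty$. Moreover, for $a\in\R$, $\ell>0$ and $k\in\N$,
\begin{equation}\label{eq:average}
\frac1k\sum_{j=1}^k\cE\Big(a+\frac{j\ell}k\Big)\le4^{\ell/k}\,\frac{\cI(a+\ell)-\cI(a)}\ell .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows by using the estimators $X_0+2^{-t}Z_0$ and $0$. The least error increases with the noise, so $\cE(t)\le4^{t-u}\cE(u)$ for $u\le t$. Averaging over $u\in[t-\ell/k,t]$ and summing gives \eqref{eq:average}.

Let $V=X^n+2^{-t}Z^n$ and $\cE_n(t)=4^tn^{-1}\E\|X^n-\E[X^n\mid V]\|^2$. The I-MMSE formula \cite{GSV} states that the derivative of $I(X^n;V)$, in nats, with respect to the signal-to-noise ratio $4^t$ is half the least mean square error. In bits this reads $n^{-1}I(X^n;V)=\int_{-\infty}^t\cE_n$.

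For all but $2k$ indices, the error in estimating $X_i$ from $V$ lies between the error given the entire noisy sequence and the error given a window of radius $k$. Martingale convergence gives $\cE_n\to\cE$ pointwise. Since $\cE_n(u)\le\min(1,4^u\E X_0^2)$, we get $n^{-1}I(X^n;V)\to\cI(t)$.

Finally, for $t=b$,
\[
I(X^n;V)-H([X^n]_b)=I(X^n;V\mid[X^n]_b)-H([X^n]_b\mid V).
\]
The first term on the right is at most $n/2$, by the capacity bound for the Gaussian channel. The second is at most $\sum_iH([X_i]_b-[V_i]_b)$. This is $O(n)$ uniformly in $b$, because $2^b([X_i]_b-[V_i]_b)$ is an integer of modulus at most $|Z_i|+1$.
\end{proof}

\begin{example}\label{ex:regular}
If $\cE(t)\to d$ as $t\to\infty$, then $\lA=\overline d=\uA=d$ by Lemma~\ref{lem:area}. For an i.i.d.\ discrete-continuous mixture this holds with $d$ the weight of the continuous part \cite{WV11}. For a Gaussian process with spectral density $f$ on $[0,1]$, Wiener's formula gives $\cE(t)=\int_0^1f/(f+4^{-t})$, so $d$ is the measure of $\{f>0\}$. The three dimensions also agree whenever $h(b)=db+O(1)$, as for the i.i.d.\ Cantor source.
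\end{example}

\section{A converse for arbitrary linear compressors}\label{sec:converse}

\begin{prop}\label{prop:converse}
Let $0\le a<b$ be integers, let $\Lambda>0$, and suppose that
\begin{equation}\label{eq:window}
h(b)-h(a)>R(b-a+1)+\log(\Lambda+1)+6 .
\end{equation}
Then for $\sigma=2^{-b}$, the probability in \eqref{eq:stable} tends to $0$ for every linear scheme of rate $R$.
\end{prop}

\begin{proof}
Fix the seed. The matrix $A=A(y)$ and the estimate $F(y)$ are now functions of the observation $y$. Given $X^n=x$, the observation has density
\[
p(y\mid x)=(2\pi\sigma^2)^{-m/2}\exp\big(-\|y-A(y)x\|^2/(2\sigma^2)\big).
\]
For an $a$-cube $\Delta$ with corner $x_\Delta$, let $q_\Delta(y)$ be the average of $p(y\mid x)$ over $x\sim N(x_\Delta,4^{-a}I_n)$. This is a probability density in $y$. For fixed $y$ the integral over $x$ is Gaussian, and completing the square gives
\[
q_\Delta(y)=\det\big(I_m+4^{b-a}A(y)A(y)^T\big)^{-1/2}\max_{x\in\R^n}\Big(p(y\mid x)\,e^{-4^a\|x-x_\Delta\|^2/2}\Big).
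\]
If $\|A(y)\|_F^2\le2m$, the arithmetic-geometric mean inequality bounds the determinant by $(1+2\cdot4^{b-a})^m\le4^{m(b-a+1)}$. For $x\in\Delta$ we have $4^a\|x-x_\Delta\|^2\le n$. For such $x$ and $y$, therefore,
\[
p(y\mid x)\le2^n\,2^{m(b-a+1)}q_\Delta(y).
\]
Integrate this with respect to $\mu_n$ over $\Delta\cap\mathcal T_b\cap B(F(y),\Lambda\sigma\sqrt n)$, using \eqref{eq:ball}. Then integrate in $y$, sum over the typical $a$-cubes, and average over the seed. We obtain
\begin{multline*}
\PP\big(\|X^n-\hat X^n\|\le\Lambda\sigma\sqrt n,\ X^n\in\mathcal T_a\cap\mathcal T_b,\ \|A_n\|_F^2\le2m\big)\\
\le(40(\Lambda+1))^n\,2^{m(b-a+1)-n(h(b)-h(a))}.
\end{multline*}
The right side tends to $0$ by \eqref{eq:window}. The last two conditions on the left hold with probability tending to $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(1)}]
If $R<\uA(\X)$, then $h(b)-h(a)-R(b-a)$ is unbounded above over $0\le a<b$. So \eqref{eq:window} can be satisfied for every $\Lambda$.
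\end{proof}

\section{A universal decompressor for standard Gaussian matrices}\label{sec:standard}

We use the following form of universal source coding, proved in Appendix~\ref{app:code}.

\begin{lem}\label{lem:code}
There are subprobability measures $Q_n$ on the dyadic vectors of $\R^n$ such that, for every source and every $b\ge0$, almost surely $\limsup_n-\frac1n\log Q_n([X^n]_b)\le h(b)$.
\end{lem}

In the spirit of \cite{JMB,JP}, the decompressor trades description length against fit. It returns a minimizer of
\[
\mathcal J(z)=-\log Q_n(z)+m\log\Big(\frac{\|Y-A_nz\|}{\sqrt m}+\frac1n\Big)
\]
over the atoms of $Q_n$, with ties broken by a fixed enumeration. The sublevel sets of $\mathcal J$ are finite, so a minimizer exists.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(2)}]
Choose $b\ge0$ with $2^{-b-1}<\sigma\le2^{-b}$. Put $x=X^n$ and $B_a=B(x,2^{-a}\sqrt n)$ for $a\in\Z$. Given $x$, the vector $Y-A_nz$ has law $N(0,\rho(z)^2I_m)$, where $\rho(z)^2=\|x-z\|^2/n+\sigma^2$. Each of the following statements holds with probability tending to $1$.

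(a) \emph{For every $a\le b$ we have $Q_n(B_a)\le2^{-n(h(a)-5)}$.} This is trivial for $a<0$. For $0\le a\le b$, Fubini's theorem and \eqref{eq:ball} give $\E[1_{\mathcal T_a}(x)Q_n(B_a)]\le20^n2^{-nh(a)}$, and Markov's inequality applies.

(b) \emph{For every $U\in\{B_0,\dots,B_b,\R^n\}$ and every atom $z\in U$ of $Q_n$,}
\[
\|Y-A_nz\|/\sqrt m\ge\tfrac14\rho(z)\big(Q_n(z)/Q_n(U)\big)^{1/m}.
\]
By \eqref{eq:smallball} and a union bound conditional on $x$, this fails with probability at most $(b+2)2^{-m}$.

(c) \emph{We have $\mathcal J([x]_b)\le n(h(b)+1)-m(b-1)$.} This follows from Lemma~\ref{lem:code}, (G1) and $\rho([x]_b)\le\sqrt2\cdot2^{-b}$.

Assume all three. If $\hat X^n\notin B_{b+1}$, then $\hat X^n\in B_a\setminus B_{a+1}$ for some $a\le b$. Apply (b) with $U=B_a$ if $a\ge0$, and with $U=\R^n$ otherwise. Together with (a), it gives
\[
\mathcal J(\hat X^n)\ge n(h(a)-5)-m(a+3).
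\]
Comparing with (c), we find $\frac mn(b-a-4)\le h(b)-h(a)+6$. Now use \eqref{eq:growth} with $\uA(\X)<R'<R$. For large $n$ we get $b-a\le\ell_0$, where $\ell_0\ge0$ depends only on $\X$ and $R$. In all cases $\|x-\hat X^n\|\le2^{\ell_0+1}\sigma\sqrt n$.
\end{proof}

\begin{rem}\label{rem:mse}
In \cite{WV12}, stability means that $\limsup_n\frac1n\E\|X^n-\hat X^n\|^2\le C\sigma^2$ for all $\sigma>0$. This has the same threshold. The converse follows from Theorem~\ref{thm:main}(1) and Markov's inequality. For achievability, project $\hat X^n$ onto the centered ball of radius $\sqrt{n(1+\E X_1^2)}$, which contains $X^n$ with probability tending to $1$. The normalized squared errors are then uniformly integrable. For $\sigma>1$, use the estimate $0$.
\end{rem}

\section{A polynomial-time decompressor for weighted Gaussian matrices}\label{sec:efficient}

\subsection{Iterative denoising}

We use a variant of AMP in which a few held-out rows supply the correction term and, as in cross validation \cite{War}, select the denoiser.

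Let $y=G\theta+\nu W$, where $\theta\in\R^n$ and $\nu\ge0$ are deterministic. Fix Borel maps $\phi_1,\dots,\phi_J:\R^n\to\R^n$, called \textbf{features}, and let $\Phi$ be their linear span. Write $m=M+2Tp$. Split the rows of $G$ into a block $G_0$ of $M$ rows and blocks $G'_t,G''_t$ of $p$ rows each, for $0\le t<T$. For a block $H$, let $y_H$ be the corresponding part of $y$ and put $r_H(z)=y_H-Hz$.

Start from $z_0=0$ and repeat the following for $t=0,\dots,T-1$.
\begin{enumerate}
\item Apply Gram--Schmidt to $r_{G_0}(z_0),\dots,r_{G_0}(z_t)$, obtaining $q_0,\dots,q_t$. Apply it also to $r_{G'_t}(z_0),\dots,r_{G'_t}(z_t)$, obtaining $q'_0,\dots,q'_t$. A term in the span of its predecessors produces the zero vector.
\item Set $\alpha_i=p^{-1/2}\langle q'_i,r_{G'_t}(z_t)\rangle$ and $u_t=z_t+M^{-1/2}G_0^T\sum_{i\le t}\alpha_iq_i$.
\item Let $z_{t+1}$ be the least-norm minimizer of $\|r_{G''_t}(z)\|$ over the span of $z_t,\phi_1(u_t),\dots,\phi_J(u_t)$.
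\end{enumerate}

The next statement is a finite-length form of the usual state evolution bound. Its proof, in Appendix~\ref{app:engine}, uses the conditioning technique of \cite{Bol,BM}; see \cite{LW} for a related non-asymptotic analysis.

\begin{prop}\label{prop:engine}
There are absolute constants $C_0,c_0>0$ with the following property. Let $0<\eps\le\frac12$, $\lambda\ge1$ and $\tau_*>0$. Suppose that for every $\tau\ge\tau_*$ there is a $\lambda$-Lipschitz $\eta_\tau\in\Phi$ with
\begin{equation}\label{eq:risk}
\E\|\eta_\tau(\theta+\tau g)-\theta\|^2\le(1-\eps)M\tau^2,\qquad g\sim N(0,I_n).
\end{equation}
Suppose also that $\min(M,n)\ge p\ge C_0(\lambda/\eps)^2JT^3\log(2n)$. Then, with probability at least $1-\exp(-c_0p\eps^2/(\lambda T)^2)$,
\[
\|z_T-\theta\|^2\le C_0\big((1-\eps/4)^T\|\theta\|^2+M\tau_*^2+\nu^2/\eps\big).
\]
\end{prop}

\subsection{Universal features}

Let $f_1,f_2,\dots$ enumerate the functions $\cos\langle\omega,\cdot\rangle$ and $\sin\langle\omega,\cdot\rangle$ on $\R^\Z$, where $\omega$ is rational and finitely supported. Choose the order so that $f_l$ involves at most $l$ coordinates. Their span is dense in $L^2$ of every Borel probability measure on $\R^\Z$. Indeed, a function orthogonal to all of them defines a signed measure whose finite-dimensional marginals have zero Fourier transform.

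Consider the weighted compressor with delays $s_1,\dots,s_K$. Extend each $u\in\R^n$ by zeros to $\R^\Z$, and take the features
\[
\phi_{j,l}(u)_i=1_{I_j}(i)\,f_l\big((u_{i+k})_{k\in\Z}\big),\qquad j\le K,\quad l\le\log n .
\]
The decompressor runs the iteration on $y=\sqrt n\,Y$ with $T=\lceil\log n\rceil$ and $p=\lfloor\sqrt n\rfloor$, and returns $\hat X^n=D^{-1}z_T$. It uses neither the law of $\X$ nor $\sigma$. Each iteration costs $O(n^2)$ operations, even if $K$ grows like $\log n$.

\begin{prop}\label{prop:load}
Put $\cE_s(t)=\frac1K\sum_{j=1}^K\cE(t-s_j)$. Let $0<\eps\le\frac14$ and $t_*\in\R$, and suppose that $\cE_s(t)\le(1-3\eps)R$ for all $t\le t_*$. Then for every $\sigma\ge0$, with probability tending to $1$,
\[
\tfrac1{\sqrt n}\|X^n-\hat X^n\|\le C\,2^{\max_js_j}\,(2^{-t_*}+\sigma),
\]
where $C$ depends only on $R$ and $\eps$.
\end{prop}

\begin{proof}
Condition on $\X$, and put $\theta=DX^n$, $\nu=\sigma\sqrt n$ and $\tau_*=2^{-t_*}$. Note that $M/n\to R$. We show that, almost surely for large $n$, \eqref{eq:risk} holds for all $\tau\ge\tau_*$ with $\lambda$ independent of $n$.

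By the ergodic theorem, $\|\theta\|^2\le n(1+\E X_0^2)$ for large $n$. So $\eta_\tau=0$ works for $\tau\ge\tau_1$, where $\tau_1^2=2(1+\E X_0^2)/R$.

Fix $\tau=2^{-t}\in[\tau_*,\tau_1]$. The least mean square error in estimating $2^{-s_j}X_0$ from $2^{-s_j}\X+\tau\mathbf Z$ is $\tau^2\cE(t-s_j)$. By density, some finite combination $F_j$ of the $f_l$ has error at most $\tau^2(\cE(t-s_j)+\eps R)$. Let $\eta$ apply $F_j$ as a sliding window on $I_j$. Then $\eta\in\Phi$ for large $n$, and its Lipschitz constant is bounded independently of $n$.

Apply the ergodic theorem on $I_j$ to the integrable function
\[
\mathbf x\mapsto\E_{\mathbf Z}\big(F_j(2^{-s_j}\mathbf x+\tau\mathbf Z)-2^{-s_j}x_0\big)^2 .
\]
The boundedly many windows that cross an endpoint of some $I_j$ contribute $o(n)$, because the $F_j$ are bounded and $\max_{i\le n}X_i^2=o(n)$. Hence almost surely
\[
\limsup_n\tfrac1n\E_g\|\eta(\theta+\tau g)-\theta\|^2\le(1-2\eps)R\tau^2 .
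\]
For this fixed $\eta$, the square root of the normalized risk is Lipschitz in the noise level, uniformly in $n$ and $\theta$. So for large $n$ the same $\eta$ satisfies \eqref{eq:risk} on a fixed neighborhood of $\tau$. Finitely many such neighborhoods cover $[\tau_*,\tau_1]$, which proves the claim.

Now apply Proposition~\ref{prop:engine}. Its failure probability tends to $0$, and $(1-\eps/4)^T\|\theta\|^2=o(n)$. Since $\|D^{-1}\|=2^{\max_js_j}$, the result follows.
\end{proof}

\subsection{Choosing the weights}

For the geometric weights of depth $L$, inequality \eqref{eq:average} gives
\begin{equation}\label{eq:geometric}
\cE_s(t)\le4^{1/L}\,\frac{\cI(t)-\cI(t-L)}L\qquad(t\in\R).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(3)}]
Fix $R'\in(\uA(\X),R)$. By \eqref{eq:growth}, Lemma~\ref{lem:area} and $\cI(0)<\infty$, there is $C$ such that $\cI(t)-\cI(t-L)\le R'L+C$ for all $t$ and $L$. By \eqref{eq:geometric}, there is $\eps\in(0,\frac14]$ such that $\sup_t\cE_s(t)\le(1-3\eps)R$ for all large $L$. Apply Proposition~\ref{prop:load} with $2^{-t_*}=\sigma$.
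\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:noiseless}}]
(1) Choose $\beta>0$ with $(1+2\beta)\overline d(\X)<R$, and put $t_*=(1+2\beta)L$. For $t\le t_*$, \eqref{eq:geometric} gives $\cE_s(t)\le4^{1/L}\cI(t_*)/L$. By Lemma~\ref{lem:area}, this is at most $(1-3\eps)R$ for a fixed $\eps$ and all large $L$. Proposition~\ref{prop:load} bounds the normalized error by $C2^{-2\beta L}$, which is at most $2^{-\beta L}$ for large $L$.

(2) We use $N$ groups of coordinates that run on very different time scales, so that at most one group has a large denoising error at any time. Choose $R'>\lA(\X)$, $N\in\N$ and $\eps\in(0,\frac14]$ with $R'+3/N\le(1-3\eps)R$. Let $b>0$.

For every large integer $\ell$ there is $a\ge b$ with $\cI(a+\ell)-\cI(a)\le R'\ell$. This follows from Lemma~\ref{lem:area} and the definition of $\lA$, because moving an interval by $b$ changes the integral of $\cE$ by at most $b$. Choose such intervals $[a_i,a_i+\ell_i]$, $1\le i\le N$, successively so that
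\[
\ell_1\ge N\cI(0),\qquad\ell_{i+1}\ge N(a_i+\ell_i).
\]
For $r\ge0$, let $w_i(r)$ be the mean of $\cE$ over $[a_i-r,a_i+\ell_i-r]$. We always have $w_i(r)\le1$. Moreover,
\[
w_i(r)\le R'+\frac1N\quad\text{if }r\le\frac{\ell_i}N,\qquad\quad
w_i(r)\le\frac{\cI(0)}{\ell_i}\le\frac1N\quad\text{if }r\ge a_i+\ell_i .
\]
The remaining ranges $(\ell_i/N,a_i+\ell_i)$ are pairwise disjoint. Hence $\frac1N\sum_iw_i(r)\le R'+2/N$ for every $r\ge0$.

Put $t_*=a_N+\ell_N$, and take the $Nk$ delays $t_*-a_i-j\ell_i/k$, where $1\le i\le N$ and $1\le j\le k$. They lie in $[0,t_*-b]$. If $k$ is large, \eqref{eq:average} gives
\[
\cE_s(t_*-r)\le4^{\ell_N/k}(R'+2/N)\le(1-3\eps)R\qquad\text{for all }r\ge0 .
\]
By Proposition~\ref{prop:load}, the normalized error is at most $C2^{-b}$ with probability tending to $1$. Here $C$ does not depend on $b$, so we can make $C2^{-b}\le\delta$. The last assertion follows by letting $b$ grow sufficiently slowly with $n$, keeping $K\le\log n$.
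\end{proof}

\section{A polynomial Lipschitz constant for sparse sources}\label{sec:lip}

We prove Theorem~\ref{thm:lip}. Constants depend only on the law of $X_1$. We take $\delta$ small, with $\gamma+\delta\le1$, and then $n$ large.

\subsection{Weights of logarithmic depth}

For an integer $k\ge0$, put $\vartheta=2^{-3k/4}$. Let $\varphi_k$ be the continuous odd function that vanishes on $[0,\vartheta]$, is affine on $[\vartheta,2\vartheta]$, and is the identity on $[2\vartheta,\infty)$. It is $2$-Lipschitz. For $k<0$ put $\varphi_k=0$. We claim that for $Z\sim N(0,1)$ and $\tau\in[2^{-k-1},2^{-k}]$,
\begin{equation}\label{eq:scalar}
\tau^{-2}\,\E\big(\varphi_k(X_1+\tau Z)-X_1\big)^2\le\gamma1_{\{k\ge0\}}+C_12^{-|k|/8}.
\end{equation}
For $k<0$ the left side is at most $4^{k+1}\E X_1^2$. For $k\ge0$, the atom at zero contributes at most $\E Z^21_{\{|Z|>2^{k/4}\}}\le3\cdot2^{-k/2}$. On the continuous component, use $|\varphi_k(v)-v|\le\vartheta1_{\{|v|\le2\vartheta\}}$ and the bound on the density. The root mean square error there is at most $\tau+C\vartheta^{3/2}\le\tau(1+2C\,2^{-k/8})$. This proves \eqref{eq:scalar}.

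There is an absolute constant $C_2$ such that $\sum_{j\ge0}q^j2^{-|k-j|/8}\le C_2q^{\max(k,0)+1}$ for all $k\in\Z$ and $q\in[2^{-1/16},1)$. Fix such a $q$ with $C_1C_2(1-q)\le\gamma$. Let $D$ have diagonal entries $2^{-j}$ on an interval of length $\pi_jn+O(1)$, where
\[
\pi_j=\frac{(1-q)q^j}{1-q^L},\qquad0\le j<L .
\]
Let $\phi_k$ act on the $j$-th interval by $u\mapsto2^{-j}\varphi_{k-j}(2^ju)$, coordinatewise. By \eqref{eq:scalar}, its asymptotic risk for $DX^n$ at a noise level $\tau\in[2^{-k-1},2^{-k}]$, divided by $n\tau^2$, is at most
\[
\sum_{j<L}\pi_j\big(\gamma1_{\{j\le k\}}+C_12^{-|k-j|/8}\big)\le\frac{\gamma}{1-q^L}.
\]
Indeed, for $k\ge0$ the two parts of the sum, multiplied by $1-q^L$, are at most $\gamma(1-q^{k+1})$ and $\gamma q^{k+1}$. For $k<0$ the first part vanishes. Choose $L=O(\log(1/\delta))$ so that $\gamma/(1-q^L)\le\gamma+\delta/4$. Then $2^L\le\delta^{-C}$.

\subsection{Recovery with exponentially small failure probability}

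Let $A=GD/\sqrt n$ and $\sigma=\tau_*=2^{-b}$, where $b=\lceil C_3\log(1/\delta)\rceil$. Run the iteration on $\sqrt n(Ax+\sigma W)$ with features $\phi_0,\dots,\phi_b$ and parameters
\[
\eps=\delta/8,\qquad\lambda=2,\qquad T=\lceil8b/\eps\rceil,\qquad p=\lfloor\delta n/(8T)\rfloor .
\]
Then $(1-\eps)M\ge(\gamma+\delta/2)n$ and $(1-\eps/4)^T\le\sigma^2$.

Let $\mathcal X_n$ be the set of $x\in\R^n$ with the following properties:
\begin{itemize}
\item[--] \eqref{eq:risk} holds for $\theta=Dx$ and all $\tau\ge\tau_*$, with $\eta_\tau$ the appropriate $\phi_k$;
\item[--] $\|x\|\le C_4\sqrt n$, and $x$ has at most $(\gamma+\delta/4)n$ nonzero entries;
\item[--] at most $C_4\delta^3n$ entries satisfy $0<|x_i|\le\delta^3$.
\end{itemize}
For a suitable $C_4$, the law of large numbers gives $\mu_n(\mathcal X_n)\to1$. Uniformity in $\tau\in[\tau_*,1]$ follows from the compactness argument in Proposition~\ref{prop:load}. For $\tau>1$ the denoiser is zero, and only $\|Dx\|$ matters.

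Say that an observation \textbf{fails for $x$} if the output $D^{-1}z_T$ is farther than $\delta^5\sqrt n/2$ from $x$. For $x\in\mathcal X_n$, Proposition~\ref{prop:engine} bounds this distance by $C2^L\delta^{-1/2}\sigma\sqrt n$. So if $C_3$ is large, $Ax+\sigma W$ fails for $x$ with probability at most $e^{-2\xi n}$ over $(G,W)$. Here $\xi=c\delta^3/T^3\ge\delta^{C}$.

\subsection{From stability to a Lipschitz inverse}

Call $x\in\mathcal X_n$ \textbf{good} for $G$ if
\begin{itemize}
\item[(i)] given $G$, the observation $Ax+\sigma W$ fails for $x$ with probability at most $e^{-\xi n}$;
\item[(ii)] $\|Gv\|\ge\delta\sqrt n\|v\|/10$ for every $v$ with at most $(C_4+1)\delta^3n$ nonzero entries outside the support of $x$.
\end{itemize}
For fixed $x$, condition (i) holds with probability at least $1-e^{-\xi n}$, by Markov's inequality. Condition (ii) involves $\exp(O(\delta^3\log(1/\delta))n)$ sets of columns, each of size at most $(\gamma+\delta/2)n$. Since $\sqrt m-\sqrt{(\gamma+\delta/2)n}\ge\delta\sqrt n/5$, (G2) shows that each set violates (ii) with probability at most $2e^{-\delta^2n/200}$. By Fubini's theorem we can therefore fix matrices $G$, with $\|G\|\le3\sqrt n$, whose good sets have $\mu_n$-measure tending to $1$.

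Let $x$ and $x'$ be good. We show that
\begin{equation}\label{eq:colip}
\|x-x'\|\le\delta^{-C}\|A(x-x')\| .
\end{equation}
If $\|A(x-x')\|\ge\sigma\sqrt{\xi n/2}$, this follows from $\|x-x'\|\le2C_4\sqrt n$.

Otherwise, let $P$ and $P'$ be the laws of $Ax+\sigma W$ and $Ax'+\sigma W$. Then
\[
\int(dP'/dP)^2\,dP=e^{\|A(x-x')\|^2/\sigma^2}\le e^{\xi n/2}.
\]
By (i) and the Cauchy--Schwarz inequality, the observations that fail for $x$ have $P'$-measure at most $e^{-\xi n/4}$. Hence some observation fails for neither $x$ nor $x'$, and $\|x-x'\|\le\delta^5\sqrt n$. It follows that $x'$ has at most $C_4\delta^3n+\delta^4n$ nonzero entries outside the support of $x$. Applying (ii) to $v=D(x-x')$ gives $\|A(x-x')\|\ge\delta2^{-L}\|x-x'\|/10$. This proves \eqref{eq:colip}.

Put $A_n=A/3$, so that $\|A_n\|\le1$. On the good set, $A_n$ has a $3\delta^{-C}$-Lipschitz inverse. Kirszbraun's theorem extends it to $\R^m$ with the same constant. This proves Theorem~\ref{thm:lip}.\qed

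\appendix

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Let $\varpi_b(2^{-b}i)=\frac14(1+|i|)^{-2}$ for $i\in\Z$. This is a subprobability measure, and $-\log\varpi_b([X_1]_b)$ is integrable.

Take integers $b\ge0$ and $0\le r<k$, and a finitely supported rational probability vector $P$ on $(2^{-b}\Z)^k$. These data define a product measure on $(2^{-b}\Z)^n$. It uses $P'=\frac12(P+\varpi_b^{\otimes k})$ on the consecutive $k$-blocks starting at position $r+1$, and $\varpi_b$ on the fewer than $2k$ remaining coordinates. Enumerate the quadruples $(b,k,r,P)$, and let $Q_n$ be the mixture of these measures with weights $2^{-1},2^{-2},\dots$.

Given a source, $b$ and $k$, approximate the law of $[X^k]_b$ on a large finite set. This yields $P$ with $\E[-\log P'([X^k]_b)]\le H([X^k]_b)+2$. Take $-\frac1n\log$ of the product measure of $[X^n]_b$, and average over the $k$ values of $r$. By the ergodic theorem this average converges almost surely to $\frac1k\E[-\log P'([X^k]_b)]$. The best $r$ does at least as well as the average, so
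\[
\limsup_n-\tfrac1n\log Q_n([X^n]_b)\le\tfrac1k\big(H([X^k]_b)+2\big).
\]
Let $k\to\infty$.\qed

\section{Proof of Proposition~\ref{prop:engine}}\label{app:engine}

Let $\kappa=c\eps/\lambda$, where $c$ is a small absolute constant, and put $r=\kappa\sqrt p/(8T)$. If $C_0$ is large, then $r\ge\sqrt{J+2}$ and $r\ge\sqrt T+1$, and $r^2$ exceeds any prescribed multiple of $T\log(2n)$. We shall discard $(2n)^{O(T)}$ events, each of probability at most $2e^{-r^2/2}$. Their union has probability at most $e^{-r^2/4}$, as required.

Append the noise as an extra column to each block $H$, obtaining a standard Gaussian matrix $\bar H$. With $e(z)=(\theta-z,\nu)\in\R^{n+1}$ we have $r_H(z)=\bar He(z)$. Write $e_t=e(z_t)$, and let $v_0,v_1,\dots$ be the result of applying Gram--Schmidt to $e_0,e_1,\dots$. If $v_i=0$, then $q_i=q'_i=0$ and $\alpha_i=0$, so such indices can be ignored.

\medskip\noindent\emph{Step 1: least squares.}
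Let $V_t$ be the space over which $z_{t+1}$ is chosen. It is independent of $\bar G''_t$. The vectors $e(z)$, $z\in V_t$, lie in a subspace of dimension at most $J+2$. By (G2), $p^{-1/2}\bar G''_t$ preserves norms on this subspace up to a factor $1\pm\kappa/(4T)$. Thus
\begin{equation}\label{eq:ls}
\|e_{t+1}\|\le(1+\kappa/T)\min_{z\in V_t}\|e(z)\| .
\end{equation}
Since $z_t\in V_t$, it follows that $\|e_{t'}\|\le2\|e_t\|$ whenever $t\le t'\le T$.

\medskip\noindent\emph{Step 2: the coefficients.}
Write $e_t=\sum_{i\le t}\beta_iv_i$, where $\beta_i=\langle e_t,v_i\rangle$. The block $\bar G'_t$ is independent of $v_0,\dots,v_t$, so the matrix with columns $\bar G'_tv_i$ is standard Gaussian. Its Gram--Schmidt vectors are the $q'_i$. If $\sqrt p\,U$ is its triangular factor, then $\alpha=U\beta$. By (G3) and (G1), every entry of $U-I$ has modulus at most $2r/\sqrt p\le\kappa/T$. Therefore
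\begin{equation}\label{eq:alpha}
\|\alpha-\beta\|\le\kappa\|e_t\| .
\end{equation}

\medskip\noindent\emph{Step 3: the main block.}
Condition on all the other blocks. Let $P_i$ and $\Pi_i$ be the orthogonal projections onto the spans of $v_0,\dots,v_i$ and of $q_0,\dots,q_i$. Reveal $\bar G_0v_i$ and then $\bar G_0^Tq_i$, for $i=0,1,\dots$. The vectors $z_i$ and $v_i$ are determined by what was revealed before stage $i$.

Assume inductively that, given this past, $(I-\Pi_{i-1})\bar G_0(I-P_{i-1})$ is a standard Gaussian map between the two orthogonal complements. Its value on $v_i$ is $a_iq_i$, where $a_i\sim\chi_{M-k}$ and $k\le i$ is the rank of $\Pi_{i-1}$. Given this column as well, the row $(I-P_i)\bar G_0^Tq_i$ is standard Gaussian in the range of $I-P_i$. What remains after removing the column and the row is again standard Gaussian, which continues the induction.

Add to this row an independent standard Gaussian vector in the range of $P_i$. We obtain $g_i\sim N(0,I_{n+1})$, independent of the past. (If $v_i=0$, take a fresh $g_i$.) For $j<i$ the vector $\bar G_0v_j$ is orthogonal to $q_i$, so $P_i\bar G_0^Tq_i=a_iv_i$. Hence
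\[
\bar G_0^Tq_i=a_iv_i+g_i-P_ig_i .
\]
By (G1), $|a_i-\sqrt M|+\|P_ig_i\|\le4r\le\kappa\sqrt M/T$.

Let $\Gamma$ be the $n\times T$ matrix formed by the first $n$ coordinates of $g_0,\dots,g_{T-1}$. It is standard Gaussian. Pad $\alpha$ with zeros. The last display and \eqref{eq:alpha} give
\begin{equation}\label{eq:pseudo}
\|u_t-\theta-M^{-1/2}\Gamma\alpha\|\le3\kappa\|e_t\| .
\end{equation}

\medskip\noindent\emph{Step 4: contraction.}
Put $F=\max\{2^{-T}\|e_0\|^2,\ 4M\tau_*^2,\ 8\nu^2/\eps\}$. If $\|e_t\|^2\ge F$, then $\|\alpha\|/\sqrt M$ belongs to the deterministic interval
\[
\big[\tfrac12\sqrt{F/M},\ 4\|e_0\|/\sqrt M\big]\subset[\tau_*,\infty).
\]
Its endpoints have ratio at most $2^{T+3}$. Take a geometric grid of ratio $1+1/n$ in it, starting at the left endpoint. Take also a $(1/n)$-net of the unit sphere of $\R^T$. This gives $(2n)^{O(T)}$ pairs $(\tau,\omega)$. Since $\Gamma\omega\sim N(0,I_n)$, by \eqref{eq:risk} and (G1) we may assume that every pair satisfies
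\[
\|\eta_\tau(\theta+\tau\Gamma\omega)-\theta\|\le\tau\sqrt M\big(\sqrt{1-\eps}+\lambda\kappa\big).
\]
By (G2) we may also assume that $\|\Gamma\|\le3\sqrt n$.

Suppose that $\|e_t\|^2\ge F$. Choose a pair with $\tau\le\|\alpha\|/\sqrt M$ and $\|\alpha/\sqrt M-\tau\omega\|\le2\tau/n$. Then \eqref{eq:pseudo} gives $\|u_t-\theta-\tau\Gamma\omega\|\le4\kappa\|e_t\|$, and so
\[
\|\eta_\tau(u_t)-\theta\|\le\big(\sqrt{1-\eps}+7\lambda\kappa\big)\|e_t\| .
\]
The vector $\eta_\tau(u_t)$ lies in $V_t$. If $c$ is small, \eqref{eq:ls} therefore yields
\[
\|e_{t+1}\|^2\le(1-\eps/2)\|e_t\|^2+2\nu^2\le(1-\eps/4)\|e_t\|^2 .
\]
If $\|e_t\|^2\ge F$ for all $t<T$, then $\|e_T\|^2\le(1-\eps/4)^T\|e_0\|^2$. Otherwise $\|e_T\|^2\le4F$ by Step 1. Since $\|e_0\|^2=\|\theta\|^2+\nu^2$, the proposition follows in both cases.\qed

\begin{thebibliography}{KMSSZ12}

\bibitem[BK17]{BK} J.~Barbier and F.~Krzakala. Approximate message-passing decoder and capacity achieving sparse superposition codes. \emph{IEEE Trans. Inform. Theory} 63, 2017.

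\bibitem[BM11]{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem[BMN20]{BMN} R.~Berthier, A.~Montanari and P.-M.~Nguyen. State evolution for approximate message passing with non-separable functions. \emph{Inf. Inference} 9, 2020.

\bibitem[Bol14]{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.

\bibitem[Chu61]{Chu} K.~L.~Chung. A note on the ergodic theorem of information theory. \emph{Ann. Math. Statist.} 32, 1961.

\bibitem[CMT04]{CMT} G.~Caire, R.~M\"uller and T.~Tanaka. Iterative multiuser joint decoding: optimal power allocation and low-complexity implementation. \emph{IEEE Trans. Inform. Theory} 50, 2004.

\bibitem[CRT06]{CRT} E.~Cand\`es, J.~Romberg and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.} 59, 2006.

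\bibitem[DJaM13]{DJaM} D.~Donoho, A.~Javanmard and A.~Montanari. Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\bibitem[DJoM13]{DJoM} D.~Donoho, I.~Johnstone and A.~Montanari. Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\bibitem[DMM09]{DMM} D.~Donoho, A.~Maleki and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proc. Natl. Acad. Sci. USA} 106, 2009.

\bibitem[Don06]{Don} D.~Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory} 52, 2006.

\bibitem[DS01]{DS} K.~Davidson and S.~Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I. North-Holland, 2001.

\bibitem[Fra20]{Fra} J.~Fraser. \emph{Assouad Dimension and Fractal Geometry}. Cambridge University Press, 2020.

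\bibitem[GK19]{GK} B.~Geiger and T.~Koch. On the information dimension of stochastic processes. \emph{IEEE Trans. Inform. Theory} 65, 2019.

\bibitem[G\'S25]{GS} Y.~Gutman and A.~\'Spiewak. Optimal compressed sensing for mixing stochastic processes. arXiv:2507.23175, 2025.

\bibitem[GSV05]{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[JB14]{JB} A.~Joseph and A.~Barron. Fast sparse superposition codes have near exponential error probability for $R<C$. \emph{IEEE Trans. Inform. Theory} 60, 2014.

\bibitem[JMB14]{JMB} S.~Jalali, A.~Maleki and R.~Baraniuk. Minimum complexity pursuit for universal compressed sensing. \emph{IEEE Trans. Inform. Theory} 60, 2014.

\bibitem[JP17]{JP} S.~Jalali and H.~V.~Poor. Universal compressed sensing for almost lossless recovery. \emph{IEEE Trans. Inform. Theory} 63, 2017.

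\bibitem[KMSSZ12]{KMSSZ} F.~Krzakala, M.~M\'ezard, F.~Sausset, Y.~Sun and L.~Zdeborov\'a. Statistical-physics-based reconstruction in compressed sensing. \emph{Phys. Rev. X} 2, 2012.

\bibitem[LW22]{LW} G.~Li and Y.~Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313, 2022.

\bibitem[MZB16]{MZB} Y.~Ma, J.~Zhu and D.~Baron. Approximate message passing algorithm with universal denoising and Gaussian mixture learning. \emph{IEEE Trans. Signal Process.} 64, 2016.

\bibitem[RGV17]{RGV} C.~Rush, A.~Greig and R.~Venkataramanan. Capacity-achieving sparse superposition codes via approximate message passing decoding. \emph{IEEE Trans. Inform. Theory} 63, 2017.

\bibitem[RJEP17]{RJEP} F.~Rezagah, S.~Jalali, E.~Erkip and H.~V.~Poor. Compression-based compressed sensing. \emph{IEEE Trans. Inform. Theory} 63, 2017.

\bibitem[War09]{War} R.~Ward. Compressed sensing with cross validation. \emph{IEEE Trans. Inform. Theory} 55, 2009.

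\bibitem[WV11]{WV11} Y.~Wu and S.~Verd\'u. MMSE dimension. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem[WV12]{WV12} Y.~Wu and S.~Verd\'u. Optimal phase transitions in compressed sensing. \emph{IEEE Trans. Inform. Theory} 58, 2012. arXiv:1111.6822.

\end{thebibliography}

\end{document}
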